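\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Ham}{Ham}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}

\title{An Instance-Optimal Algorithm for Bipartite Sorting\\ and an Optimal Algorithm for Bichromatic Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{bipartite sorting} one must find the partial order between $n$ nuts and $m$ bolts using only nut-bolt comparisons, when no nut matches a bolt. This problem and a neighborhood-based benchmark $\OPT$ for it are due to (Goswami and Jacob, APPROX 2024). They showed that their algorithm InversionSort is within a factor $O(\log^3 N)$ of $\OPT$ w.h.p., where $N=n+m$, and conjectured that it is within a constant factor.

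Our main result is a Las Vegas algorithm whose expected number of comparisons is $O(\OPT)$ on every instance. We also determine $\OPT$ up to a constant factor: it is the entropy of the instance plus the sum, over all nut-bolt pairs, of $1/(1+q)$, where $q$ counts the inversions between the two. With high probability the algorithm is within a factor $O(\log N)$ of $\OPT$, and we prove that this is best possible. A new algorithm is needed, because InversionSort itself can lose a factor $\Omega(\log N)$ in expectation.

As a second contribution, we settle the competitive ratio of \emph{bichromatic sorting}, a case of sorting with priced information posed by (Charikar et al., STOC 2000). We lower it from $O(\log^3 N)$ to the optimal $O(\log N)$.
\end{abstract}

\section{Introduction}

The nuts-and-bolts problem \cite{rawlins} asks to pair $n$ nuts with $n$ bolts, when a nut can be tested against a bolt but two objects of the same kind cannot be compared. Every nut is promised to have a matching bolt. A random nut and its match therefore split the input into two independent parts, and Quicksort needs $O(n\log n)$ expected comparisons. Deterministic algorithms were found by Alon, Blum, Fiat, Kannan, Naor and Ostrovsky \cite{alon}, and the optimal $O(n\log n)$ bound by Koml\'os, Ma and Szemer\'edi \cite{kms}.

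\paragraph{Nuts and bolts without matches.} Goswami and Jacob \cite{gj} removed the promise. There are $n$ red elements (nuts) and $m$ blue elements (bolts), and every red-blue comparison returns $<$ or $>$. The elements then fall into \emph{stripes}, which are the maximal runs of one color in the sorted order. Elements of one stripe cannot be told apart, so the goal of \emph{bipartite sorting} is to output the sequence of stripes.

\paragraph{Easy and hard instances.} If the colors alternate perfectly, $O(N\log N)$ comparisons suffice, where $N=n+m$. If all reds precede all blues, all $nm$ comparisons are necessary. The length of the shortest proof does not explain this difference. Take the second instance and reverse a single red-blue pair. The resulting \emph{one-inversion} instance has a proof of length $N-1$, but finding the reversed pair takes $\Omega(nm)$ comparisons.

Goswami and Jacob therefore measure an algorithm on an instance $\I$ against $\OPT(\I)$. This is the cost of the best algorithm designed for a small neighborhood of $\I$, consisting of its relabelings and the instances one flip away. Their main theorem states that an algorithm called InversionSort makes $O(\log^3N)\cdot\OPT(\I)$ comparisons with probability $1-1/N$. To our knowledge this bound has not been improved. They conjecture that InversionSort loses only a constant factor. This leaves the following question.

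\begin{center}
\emph{What is the value of $\OPT(\I)$, and can one algorithm attain it\\ up to a constant factor on all instances at once?}
\end{center}

\section{Our Results and Technical Overview}

We answer both parts of this question, and then apply the method to sorting with priced information. Logarithms are to base 2, and we do not optimize constants.

\subsection{Bipartite Sorting}

\subsubsection{The Value of OPT}

Let the stripes of $\I$ have sizes $s_1,\dots,s_k$. Suppose that a red $r$ precedes a blue $b$. An \emph{inversion between} them is a pair of a blue $b'$ and a red $r'$ with $r\prec b'\prec r'\prec b$, and symmetrically if $b$ precedes $r$. Write $\inv(r,b)$ for the number of inversions between $r$ and $b$, and define
\[
H(\I)=\sum_{i=1}^k s_i\log\frac{N}{s_i},\qquad\qquad
\Phi(\I)=\sum_{r\text{ red},\ b\text{ blue}}\frac{1}{1+\inv(r,b)} .
\]
We call $1/(1+\inv(r,b))$ the \emph{weight} of the pair. In a random ordering of all comparisons, it is the probability that $(r,b)$ comes before every inversion between $r$ and $b$.

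\begin{theorem}[Value of OPT]\label{thm:value}
For every instance $\I$, $\ \OPT(\I)=\Theta(H(\I)+\Phi(\I))$.
\end{theorem}

On the alternating instance, $H=N\log N$ is the dominant term. If all reds precede all blues, every pair has weight $1$. In the one-inversion instance, almost every pair has weight $1/2$.

The lower bound starts from an observation in \cite{gj}: if an interval of the order contains $M$ red-blue pairs and only $q$ of them are inversions, then finding an inversion takes $\Omega(M/q)$ comparisons. In \cite{gj} such bounds are added over disjoint intervals. We show that a constant fraction of these comparisons must fall into a prescribed outer part of the interval. This lets us add the bounds over \emph{nested} intervals as well.

\subsubsection{StripeSort: An Instance-Optimal Algorithm}

\begin{theorem}[Instance Optimality of StripeSort]\label{thm:main}
There are a Las Vegas algorithm, StripeSort, and a constant $c$ such that on every instance $\I$:
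\begin{enumerate}
\item[(a)] the expected number of comparisons is at most $c\cdot\OPT(\I)$;
\item[(b)] for every integer $\lambda\ge1$, the number of comparisons exceeds $c\lambda\cdot\OPT(\I)$ with probability at most $2^{-\lambda}$.
\end{enumerate}
In particular, StripeSort makes $O(\log N)\cdot\OPT(\I)$ comparisons with probability at least $1-1/N$.
\end{theorem}

Both theorems remain true if the algorithms defining $\OPT$ may err with probability $1/3$. The bounds of Theorem~\ref{thm:main} also hold for the running time, given unit-cost random integers.

InversionSort refines the whole order at once, and its subproblems overlap. StripeSort instead picks a random element, determines its stripe $S$ \emph{exactly}, and recurses on the two sides, which are now independent. We show that $S$ can be isolated at an expected cost proportional to the size of the subinstance plus the total weight of the pairs that touch $S$. Over the recursion, the first term sums to $O(N+H)$ and the second to at most $\Phi$.

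To isolate a red stripe $S$, we shrink the set of blues that might be adjacent to it. As in InversionSort, we search for inversions by comparing random pairs. There may be logarithmically many rounds of shrinking, and we cannot afford to scan a large stripe $S$ in each of them. We therefore move the reds that are caught outside $S$ into a separate pool, and pivot only within that pool. The next theorem shows that such a change is necessary, and that the tail bound is tight.

\begin{theorem}[Limits]\label{thm:limits}
There is a constant $c'>0$ such that each of the following holds for infinitely many $N$.
\begin{enumerate}
\item[(a)] On some instance $\I$ of size $N$, InversionSort makes at least $c'\log N\cdot\OPT(\I)$ comparisons in expectation.
\item[(b)] For every Las Vegas algorithm for bipartite sorting and every integer $1\le\lambda\le\sqrt N/12$, there is an instance $\I$ of size $N$ on which the algorithm makes more than $c'\lambda\cdot\OPT(\I)$ comparisons with probability at least $2^{-9\lambda}$.
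\end{enumerate}
\end{theorem}

So the conjecture of \cite{gj} fails for InversionSort, but the guarantee it asks for is attainable. The best possible ratio is $\Theta(1)$ in expectation and $\Theta(\log N)$ with probability $1-1/N$.

\subsection{A Consequence for Sorting with Priced Information}

Charikar, Fagin, Guruswami, Kleinberg, Raghavan and Sahai \cite{charikar} proposed sorting with a separate price for each comparison. They singled out the case of two colors in which red-blue comparisons are the cheapest. For this \emph{bichromatic sorting} problem, Goswami and Jacob \cite{gjbi} obtained a competitive ratio of $O(\log^3N)$ and suggested that $O(\log N)$ is achievable. We confirm this by changing how StripeSort finishes each stripe.

\begin{theorem}[Bichromatic Sorting]\label{thm:bi}
Let red-blue comparisons cost $1$, red-red comparisons cost $\alpha\ge1$, and blue-blue comparisons cost $\beta\ge1$. There is a Las Vegas sorting algorithm whose cost, with probability at least $1-1/N$, is $O(\log N)$ times that of the cheapest proof. The constant does not depend on $\alpha$ or $\beta$, and the ratio is optimal for all $\alpha,\beta\ge1$.
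\end{theorem}

\noindent\textbf{Organization:} Section~\ref{sec:def} contains the definitions. Theorems~\ref{thm:value} and~\ref{thm:main} are proved in Section~\ref{sec:bip}, Theorem~\ref{thm:bi} in Section~\ref{sec:bi}, and Theorem~\ref{thm:limits} in Appendices~\ref{app:inv} and~\ref{app:tail}.

\section{Problem Definitions}\label{sec:def}

\begin{definition}[Bipartite Sorting \cite{gj}]
\emph{Input:} $n\ge1$ red and $m\ge1$ blue elements. A hidden \emph{instance} $\I$ partitions them into nonempty monochromatic stripes $S_1,\dots,S_k$ of alternating colors. We write $u\prec v$ if the stripe of $u$ comes before that of $v$. A comparison takes a red and a blue element and reveals, at unit cost, which one comes first.

\emph{Output:} The sequence $(S_1,\dots,S_k)$.
\end{definition}

Equivalently, an instance is an acyclic orientation of the complete bipartite graph. For $u\prec v$ of different colors, $\inv(u,v)=\inv(v,u)$ is the number of directed paths of length three from $u$ to $v$. It depends only on the stripes of $u$ and $v$. It is zero exactly when these stripes are adjacent, and then the pair is called \emph{essential}. Put $s_i=|S_i|$, and let $C_V=\sum_i s_is_{i+1}$ be the number of essential pairs. The essential pairs form a connected graph and have weight $1$, so
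\begin{equation}\label{eq:NV}
N/2\le N-1\le C_V\le\Phi .
\end{equation}
We will also use the following inequality twice:
\begin{equation}\label{eq:harm}
\sum_{i<l}\frac{s_is_l}{s_i+\dots+s_l}\le\sum_i s_i\int_{s_i}^N\frac{dx}{x}\le H .
\end{equation}

\noindent\textbf{The two sides of a stripe.} For the analysis, fix a linear order extending $\prec$. Let $S$ be a stripe, say a red one; blue stripes are symmetric throughout. It has an upper side $\sigma=+$ and a lower side $\sigma=-$. We say that $u$ is \emph{beyond} $v$ on side $+$ if $v\prec u$, and on side $-$ if $u\prec v$.

For a given side, list its blue elements as $y_1,y_2,\dots$, moving away from $S$. For a red $x$ on this side, let $h(x)\ge1$ be the number of blues between $S$ and $x$. Then $x$ is beyond $y_i$ if and only if $i\le h(x)$. The number of inversions between an element of $S$ and $y_i$ is
\begin{equation}\label{eq:q}
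q(i)=\sum_{x:\ h(x)<i}h(x).
\end{equation}
Let $d^\sigma$ be the size of the stripe adjacent to $S$ on side $\sigma$, or $0$ if there is none. The function $q$ is nondecreasing, and $q(i)=0$ if and only if $i\le d^\sigma$.

\begin{definition}[Bichromatic Sorting \cite{charikar,gjbi}]
\emph{Input:} Red and blue elements with a hidden total order. Every pair can be compared, at the costs given in Theorem~\ref{thm:bi}.

\emph{Output:} The total order.

The cheapest proof compares all consecutive elements. Its cost is $\Ham(\I)=k-1+\sum_i\gamma_i(s_i-1)$, where $\gamma_i=\alpha$ for a red stripe and $\gamma_i=\beta$ for a blue one. The \emph{competitive ratio} is the worst-case ratio of an algorithm's cost to $\Ham(\I)$.
\end{definition}

We close with some related problems. Mande, Sanyal and Zamaraev \cite{msz} study the alternating instance as the problem of learning a half graph. Jiang, Wang, Zhang and Zhang \cite{jiang} sort posets on complete bipartite query graphs with $\widetilde O(N\cdot\text{width})$ queries. Like ours, their algorithm partitions around a random pivot by searching for the nearest elements of the other color, but its guarantee depends only on $N$ and the width.

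Generalized sorting \cite{hkk} allows an arbitrary query graph and promises that the order is total. Daliri and Mackey \cite{dm}, refining work of Khanna, Putterman and Song, recently solved it with $O(N\log N)$ expected comparisons. On a complete bipartite graph, that promise holds only for alternating instances. We do not treat general query graphs or general prices here.

\section{Results on Bipartite Sorting}\label{sec:bip}

Section~\ref{sec:io} recalls the benchmark. Section~\ref{sec:lb} bounds it from below by $\Omega(H+\Phi)$. Section~\ref{sec:alg} presents StripeSort and bounds its cost by $O(H+\Phi)$.

\subsection{Defining Instance-Optimality}\label{sec:io}

Let $\N_A(\I)$ be the set of instances obtained from $\I$ by permuting the names of the reds and the names of the blues. For an essential pair $e$, let $\I^e$ be $\I$ with the orientation of $e$ reversed. No other directed path joins the endpoints of $e$, so $\I^e$ is again acyclic. Let $\N(\I)$ consist of $\N_A(\I)$ and all instances $\I^e$. Write $T_\A(\I)$ for the expected number of comparisons of an algorithm $\A$ on $\I$.

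\begin{definition}[Instance Optimality \cite{gj}]
Let $\OPT(\I)=\inf_\A\max_{\I'\in\N(\I)}T_\A(\I')$, where $\A$ ranges over the Las Vegas algorithms that are correct on all of $\N(\I)$. An algorithm $\A$ is \emph{$c$-instance optimal} if $T_\A(\I)\le c\cdot\OPT(\I)$ for all $\I$.
\end{definition}

We prove our lower bounds for a smaller quantity. Let $\OPT^*(\I)=\inf_\A\max_{\I'\in\N_A(\I)}T_\A(\I')$, where $\A$ now ranges over the algorithms that err with probability at most $1/3$ on each instance of $\N(\I)$. Clearly $\OPT^*\le\OPT$. Benchmarks that know the input up to relabeling appear earlier in the order-oblivious setting of Afshani, Barbay and Chan \cite{abc}, and in the unlabeled certificates of Grossman, Komargodski and Naor \cite{gkn}.

\subsection{Lower Bounds on OPT}\label{sec:lb}

Throughout this subsection, fix $\I$ and an algorithm $\A$ that errs with probability at most $1/3$ on each instance of $\N(\I)$. Let $T=\max_{\I'\in\N_A(\I)}T_\A(\I')$. We may assume that $\A$ never repeats a comparison, so that fixing its coins gives a finite decision tree. The first bound is a bounded-error version of the verification bound in \cite{gj}, and the second is the usual counting argument.

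\begin{lemma}[Verification and entropy lower bounds]\label{lem:easy}
$C_V\le3T$ and $H\le27T$.
\end{lemma}

\begin{proof}
Let $p_e$ be the probability that $\A$ compares the essential pair $e$ on input $\I$. With the same coins, the runs on $\I$ and $\I^e$ agree until $e$ is compared. So on input $\I^e$ the algorithm outputs $\I$ with probability at least $2/3-p_e$. This is an error, hence $p_e\ge1/3$. Summing over $e$ gives $T\ge C_V/3$.

The set $\N_A(\I)$ has $M=n!\,m!/\prod_i s_i!$ elements. By Markov's inequality, on each of them $\A$ is correct and makes at most $3T$ comparisons with probability at least $1/3$. For some choice of coins, at least $M/3$ instances therefore reach distinct leaves of depth at most $3T$. This gives $M\le3\cdot2^{3T}$. On the other hand, $n!\,m!\ge N!/2^N\ge(N/2e)^N$ and $s_i!\le s_i^{s_i}$, so $\log M\ge H-N\log(2e)$. Thus $H\le3T+4N$, and $N\le2C_V\le6T$ by \eqref{eq:NV}.
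\end{proof}

For a stripe $S$, a side $\sigma$, and a power of two $j\ge2$ such that $y_j$ exists, define the \emph{shell}
\[
Z(S,\sigma,j)=S\times\{y_i: j/2<i\le j\}.
\]
Give the elements of $\I$ uniformly random names within each color, and run $\A$. For a set $Z$ of pairs of elements, let $\mu(Z)$ be the expected number of pairs of $Z$ that are compared. The set of all pairs has $\mu\le T$.

\begin{lemma}[Shell lower bound]\label{lem:shell}
If $1\le q(j)<|S|$, then $\displaystyle\mu(Z(S,\sigma,j))\ge\frac{|S|\,j}{400\,q(j)}$.
\end{lemma}

\begin{proof}
By symmetry let $S$ be red and $\sigma=+$. Write $Z$ for the shell and $q=q(j)$. Let $Q$ be the interval of the linear order from the first element of $S$ to $y_j$. It contains $j$ blues and some number $a$ of reds. Exactly $q$ of its $aj$ red-blue pairs have the blue first; call these pairs inversions, and put $p=q/(aj)$. Each red of $Q\setminus S$ forms an inversion with $y_1$, so $|S|\le a\le|S|+q<2|S|$. Hence $Z$ contains at least a quarter of the red-blue pairs of $Q$.

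Condition on the coins of $\A$ and on the names of all elements outside $Q$, and call this data $\omega$. The remaining names are assigned uniformly within each color of $Q$. Since $Q$ is an interval, $\omega$ determines the outcome of every comparison that involves an element outside $Q$.

Follow the path of the decision tree on which every comparison inside $Q$ is answered ``red first''. Let $e_1,\dots,e_L$ be the pairs of names inside $Q$ that are compared on this path. This list is determined by $\omega$. So each $e_i$ names a uniformly random red-blue pair of $Q$. It is an inversion with probability $p$, and it lies in $Z$ with probability at least $1/4$.

With probability at least $1-Lp$, no $e_i$ is an inversion, and $\A$ gives the output at the end of the path. As $q\ge1$, the interval $Q$ contains reds from two different stripes. The input is thus uniform over at least two instances, and this output is correct with probability at most $1/2$. The conditional error probability therefore satisfies $\varepsilon(\omega)\ge1/2-Lp$.

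Since $\E\,\varepsilon(\omega)\le1/3$, Markov's inequality gives $\varepsilon(\omega)\le2/5$ with probability at least $1/6$. For such $\omega$ we have $L\ge\lceil1/(10p)\rceil$. The pair $e_i$ is really compared unless one of $e_1,\dots,e_{i-1}$ is an inversion. So for each $i\le\lceil1/(10p)\rceil$, the pair $e_i$ is compared and lies in $Z$ with probability at least $1/4-(i-1)p\ge3/20$. Altogether
\[
\mu(Z)\ge\frac16\cdot\frac1{10p}\cdot\frac3{20}=\frac{aj}{400q}\ge\frac{|S|\,j}{400q}.\qedhere
\]
\end{proof}

\begin{lemma}[Combining the lower bounds]\label{lem:lb}
$H(\I)+\Phi(\I)\le947\cdot\OPT^*(\I)$.
\end{lemma}

\begin{proof}
Call a red-blue pair $(u,v)$ \emph{light} if $\inv(u,v)$ is at least the size of the stripe of $u$ and at least the size of the stripe of $v$. Call it \emph{heavy} otherwise.

\emph{Light pairs.} Let $u\in S_i$ and $v\in S_l$ form a light pair, with $i<l$. Then $l\ge i+3$. Every element of the color of $u$ strictly between $S_i$ and $S_l$ forms an inversion with an element of $S_{i+1}$. Every element of the other color strictly between them forms an inversion with an element of $S_{l-1}$. So $\inv(u,v)$ is at least each of these two counts, and also at least $s_i$ and $s_l$. Hence $\inv(u,v)\ge(s_i+\dots+s_l)/4$. By \eqref{eq:harm}, the light pairs have total weight at most $4H$.

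\emph{Heavy pairs.} Their total weight is at most
\[
\sum_{S}\ \sum_{\sigma}\ \sum_{i:\ q(i)<|S|}\frac{|S|}{1+q(i)},
\]
where $q$ refers to the stripe $S$ and the side $\sigma$. Split the inner sum into groups $j\le i<2j$, with $j$ a power of two. A nonempty group has $q(j)<|S|$ and contributes at most $|S|j/(1+q(j))$.

If $q(j)=0$, then $j\le d^\sigma$. These groups contribute at most $2|S|d^\sigma$ for each $S$ and $\sigma$, and at most $4C_V$ in total. If $q(j)\ge1$, then $j\ge2$, and by Lemma~\ref{lem:shell} the group contributes at most $400\,\mu(Z(S,\sigma,j))$. Every pair lies in at most two shells, one for the stripe of each endpoint. So these groups contribute at most $800T$.

By Lemma~\ref{lem:easy}, $H+\Phi\le5H+4C_V+800T\le947T$. Now take the infimum over $\A$.
\end{proof}

\subsection{StripeSort and its $O(1)$ instance-optimal guarantee}\label{sec:alg}

A \emph{subinstance} is a union $W$ of consecutive stripes. Its stripes, and the weights of its pairs, are the same as in $\I$.

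\subsubsection{Description of StripeSort}

StripeSort starts with the set $W$ of all elements. If $W$ is empty it returns, and if $W$ has only one color it outputs $W$ as a stripe. Otherwise it picks $z\in W$ uniformly at random and calls $\textsc{Isolate}(W,z)$. This returns the stripe $S$ of $z$ and the parts of $W$ below and above $S$. StripeSort then recurses on the two parts.

We describe \textsc{Isolate} for a red $z$. It maintains a set $X$ of reds that may belong to $S$. For each side $\sigma$ it also maintains a set $Y^\sigma$ of blues that may be adjacent to $S$, and a \emph{pool} $P^\sigma$ of reds that are known to lie on that side. A counter $t$ records the work done. All draws are uniform and independent.

\medskip
\noindent\textbf{Algorithm $\textsc{Isolate}(W,z)$}
\begin{enumerate}
\item Compare $z$ with all blues of $W$. Let $Y^+$ be those above $z$ and $Y^-$ those below. Let $X$ be the set of all reds of $W$. Set $P^+=P^-=\emptyset$ and $t=0$.
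\item While $t<|X|\,(|Y^+|+|Y^-|)$, perform a \emph{step}: add $1$ to $t$, and run one of the four operations $\textsc{Probe}(\pm)$, $\textsc{Trim}(\pm)$, each with probability $1/4$. An operation on side $\sigma$ does nothing if $Y^\sigma=\emptyset$.
\begin{itemize}
\item $\textsc{Probe}(\sigma)$: Draw $x\in X$ and $y\in Y^\sigma$ and compare them. If $x$ is beyond $y$, move $x$ from $X$ to $P^\sigma$.
\item $\textsc{Trim}(\sigma)$: With probability $1/(|P^\sigma|+|Y^\sigma|)$ the operation \emph{fires}; otherwise it does nothing. If it fires, add $|P^\sigma|+|Y^\sigma|$ to $t$, draw $y\in Y^\sigma$, and compute the set $P'$ of elements of $P^\sigma$ that are not beyond $y$. If $P'\ne\emptyset$, set $P^\sigma=P'$, draw $x\in P'$, and delete from $Y^\sigma$ all elements beyond $x$.
\end{itemize}
\item Compare all of $X$ with all of $Y^+\cup Y^-$. Return as $S$ the reds of $X$ that lie above all of $Y^-$ and below all of $Y^+$. Every other red has been seen beyond a blue of one side, and is assigned to that side. The blues were assigned in line~1.
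\end{enumerate}

We use the notation $y_i$, $h$, $q$, $d^\sigma$ of Section~\ref{sec:def} for the stripe $S$ within $W$. Put $w=|W|$ and $s=|S|$. When the side is clear we drop the superscript $\sigma$ and write $j=|Y|$.

\begin{lemma}[Invariants]\label{lem:invar}
At all times $S\subseteq X$, and on each side:
\begin{enumerate}
\item[(i)] $Y=\{y_1,\dots,y_j\}$ with $j\ge d^\sigma$;
\item[(ii)] $P$ consists of reds of this side, and every red $x$ of this side with $h(x)\le j$ lies in $X\cup P$.
\end{enumerate}
\textsc{Isolate} is correct. If $t$ is the final value of the counter, it makes at most $w+2t$ comparisons.
\end{lemma}

\begin{proof}
A red leaves $X$ only when it is beyond a blue of some side. It then lies on that side and not in $S$. If a trim draws $y_i$ and then $x\in P'$, we have $h(x)<i\le j$, and the new value of $j$ is $h(x)\ge d^\sigma$. A red $x'$ deleted from $P$ has $h(x')\ge i>h(x)$. Since $j$ never grows, this proves (i) and (ii).

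By (i), $Y^\sigma$ contains $y_1$ whenever side $\sigma$ is nonempty. All reds of that side are beyond $y_1$, so line~3 is correct. Line~1 makes at most $w$ comparisons. Line~2 makes at most $t$, and so does line~3, by the loop condition.
\end{proof}

A step increases $t$ by at least $1$ and at most $w$. Given the history, it increases $t$ by at most $2$ in expectation. In particular, the loop always ends. If the sets are stored in arrays, the running time is $O(w+t)$.

\subsubsection{Analysis of \textsc{Isolate}}

Let $\Phi_S$ be the total weight of the pairs with one element in $S$ and the other in $W$. Thus
\[
\Phi_S=s\sum_\sigma\sum_i\frac1{1+q(i)}\ \ge\ s\,(d^++d^-).
\]

\begin{definition}[Level, close, ready]
The \emph{level} of a nonempty side is the largest power of two $J$ with $J\le j$. A red $x$ of that side is \emph{close} if $h(x)\le J/2$. The side is \emph{ready} if its pool contains a close red.
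\end{definition}

By Lemma~\ref{lem:invar}(ii), a close red is never deleted from the pool while the level stays the same. So \emph{each side becomes ready at most once per level}. Moreover, if a side is not ready, then all its close reds are in $X$. We classify the steps by the state in which they begin.
\begin{description}
\item[Type 1.] Some side is ready.
\item[Type 2.] No side is ready, and $|X|\ge2s$.
\item[Type 3.] No side is ready, $|X|<2s$, and some side has a close red.
\item[Type 4.] $|X|<2s$, and no side has a close red.
\end{description}

\begin{lemma}[Counting the steps]\label{lem:steps}
Conditioned on any history, the expected numbers of remaining steps of types 1, 2, 3 and 4 are at most $64w$, $32w$, $128\Phi_S$ and $8\Phi_S$, respectively. The first two bounds do not depend on the loop condition.
\end{lemma}

\begin{proof}
We use the following principle. Suppose that steps earn nonnegative rewards whose total is always at most $G$, and that each step of a certain kind earns at least $\delta$ in conditional expectation. Then the expected number of steps of that kind is at most $G/\delta$.

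\emph{Type 1.} For each side define
\[
U=j+\sum_{x\in X\cup P\text{ on this side}}\bigl(1+\mathbf 1[h(x)<j]\bigr).
\]
This quantity is nonnegative and never increases, and $U^++U^-\le2w$. The reward of a step is the decrease in $U^++U^-$.

Suppose that a side is ready and that its trim fires and draws $y_i$ with $i>j/2$. A close red has $h\le j/2<i$, so $P'\ne\emptyset$. The drawn red $x$ has $h(x)<i$, so $j$ drops by at least $j-i+1$. Each red of $P\setminus P'$ is deleted, which lowers $U$ by at least $1$. Each $x'\in P'$ has $h(x')<j$ beforehand, and its indicator drops to zero if $h(x')\ge h(x)$. As $x$ is uniform in $P'$, this happens to at least $|P'|/2$ reds in expectation. So $U$ drops by at least $j-i+1+|P|/2$ in expectation.

Averaging over $i$, a firing trim earns at least
\[
\frac1j\sum_{j/2<i\le j}\Bigl(j-i+1+\frac{|P|}2\Bigr)\ge\frac j8+\frac{|P|}4\ge\frac{j+|P|}8 .
\]
This trim is chosen and fires with probability $1/(4(j+|P|))$. So the step earns at least $1/32$ in expectation, which gives the bound $64w$.

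\emph{Type 2.} Give a probe the reward $4$ if it moves a red that is not close. Give it the reward $2J$ if it makes a side of level $J$ become ready. Each red is moved at most once, and the levels of one side sum to at most twice its number of blues. So the total reward is at most $4w$.

In a step of type 2, at least half of $X$ lies outside $S$. With probability at least $1/8$, the step is therefore a $\textsc{Probe}(\sigma)$, for some $\sigma$, that draws a red $x$ of side $\sigma$. This red is moved with probability $\min(h(x),j)/j$. If $x$ is not close, then $h(x)>J/2>j/4$, and this probability exceeds $1/4$. If $x$ is close, the probability is at least $1/j>1/(2J)$, and moving $x$ makes the side ready. In both cases the expected reward is at least $1$. This gives the bound $32w$.

\emph{Type 3.} Fix a side and a level $J$ for which close reds exist; then $J\ge2$. Let $g\ge1$ be the sum of $h(x)$ over these close reds. Consider a step of type 3 in which this side has level $J$. All its close reds are in $X$, so the step makes the side ready with probability
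\[
\frac14\cdot\frac{g}{|X|\,j}\ge\frac{g}{16sJ}.
\]
This can happen only once, so the expected number of such steps is at most $16sJ/g$.

By \eqref{eq:q}, every $i\le J/2$ has $1+q(i)\le1+g\le2g$. There are at least $J/4$ integers in $(J/4,J/2]$. Hence
\[
\frac{16sJ}{g}\le128\,s\sum_{J/4<i\le J/2}\frac1{1+q(i)} .
\]
These ranges are disjoint for different levels. Summing over levels and sides gives $128\Phi_S$.

\emph{Type 4.} If a side has no reds, then $j=d^\sigma$. Otherwise its nearest red has $h=d^\sigma$ and is not close, so $d^\sigma>J/2>j/4$. In both cases $j\le4d^\sigma$. By the loop condition, the step begins with $t<8s(d^++d^-)$. Each step increases the integer $t$, so there are at most $8s(d^++d^-)\le8\Phi_S$ such steps.
\end{proof}

Each step adds at most $2$ to $t$ in conditional expectation. Thus, from any history,
\begin{equation}\label{eq:t}
\E[\text{remaining increase of }t]\le192w+272\Phi_S .
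\end{equation}
Bounds that hold from every history give exponential tails, by the following standard argument.

\begin{lemma}[Tail bound]\label{lem:tail}
Let $Z$ be the total cost of a process whose increments lie in $[0,K]$. Suppose that, conditioned on any history, the expected remaining cost is at most $K$. Then $\Pr[Z>3\lambda K]\le2^{-\lambda}$ for all integers $\lambda\ge0$, and $\E\,e^{Z/(12K)}\le2$.
\end{lemma}

\begin{proof}
When the cost first exceeds $3\lambda K$, it is at most $3\lambda K+K$. To exceed $3(\lambda+1)K$ it must grow by more than $2K$, which has probability at most $1/2$ by Markov's inequality. The first claim follows by induction. It shows that $Z/(3K)$ is stochastically dominated by a variable $G$ with $\Pr[G=i]=2^{-i}$ for $i\ge1$. Finally, $\E\,e^{G/4}=e^{1/4}/(2-e^{1/4})<2$.
\end{proof}

\subsubsection{Putting everything together: Proofs of Theorems~\ref{thm:value} and~\ref{thm:main}}

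\begin{proof}[Proof of Theorem~\ref{thm:main}]
Charge $w$ at the start of each call of \textsc{Isolate}, and charge twice each increase of its counter. By Lemma~\ref{lem:invar}, the total charge $Z$ bounds the number of comparisons. By \eqref{eq:t}, the expected charge of a call is at most $385w+544\Phi_S$.

A pair is counted in $\Phi_S$ for at most one call, because $S$ is removed afterwards. So these terms sum to at most $\Phi$.

The sizes $w$ are bounded by the classical analysis of Quicksort with equal keys \cite{am,sb}. For this purpose, treat a one-colored subinstance as a call that picks its only stripe. For $i<l$, the stripe $S_i$ belongs to the call that picks $S_l$ exactly when $S_l$ is picked first among $S_i,\dots,S_l$. This has probability $s_l/(s_i+\dots+s_l)$, and the case $i>l$ is symmetric. By \eqref{eq:harm}, the expected sum of the sizes is at most $N+2H$. Using \eqref{eq:NV}, we get
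\begin{equation}\label{eq:ub}
\E Z\le385(N+2H)+544\Phi=O(H+\Phi).
\end{equation}
Together with Lemma~\ref{lem:lb}, this proves (a), even with $\OPT^*$ in place of $\OPT$.

For (b), condition on any history. The current call, if there is one, has expected remaining charge at most $384N+544\Phi_S$. All later calls take place in disjoint subinstances that avoid $S$. The sizes of these subinstances sum to at most $N$, their entropies to at most $H$, and their weights to at most $\Phi-\Phi_S$. Apply \eqref{eq:ub} to each of them. The expected remaining charge is then at most
\[
K=384N+385(N+2H)+544\Phi=O(\OPT^*(\I)).
\]
Each single charge is at most $2N\le K$, so Lemma~\ref{lem:tail} proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:value}]
Lemma~\ref{lem:lb} gives the lower bound for both $\OPT^*$ and $\OPT$. For the upper bound, we show that StripeSort has expected cost $O(H(\I)+\Phi(\I))$ on all of $\N(\I)$. Relabeling changes neither $H$ nor $\Phi$, so it remains to consider an instance $\I^e$.

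Fewer than $N$ pairs share an endpoint with $e$. For any other pair, at most one path of length three between its endpoints uses $e$. So its inversion count changes by at most $1$, and its weight at most doubles. Thus $\Phi(\I^e)\le2\Phi(\I)+N$.

Next, $H$ is the sum over all elements $u$ of $\log(N/|\text{stripe of }u|)$. If $u$ is not an endpoint of $e$, its stripe loses at most one element, and so keeps at least half its size. Thus $H(\I^e)\le H(\I)+N+2\log N$. The claim now follows from \eqref{eq:NV} and \eqref{eq:ub}.
\end{proof}

\section{Result on Sorting with Priced Information: Bichromatic Sorting}\label{sec:bi}

Steps of types 1 and 2 bring $|X|$ below $2|S|$ at linear expected cost. In bichromatic sorting we can then afford to sort $X$ directly.

\subsection{Algorithm details}

Run StripeSort with the following changes, stated for red elements; for blue ones replace $\alpha$ by $\beta$. A one-colored subinstance is sorted by MergeSort. In \textsc{Isolate}, the loop condition becomes
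\[
t<\alpha|X|\log|X| ,
\]
and line~3 is replaced as follows. Sort $X$ by MergeSort. For each $y\in Y^+$ in turn, remove the largest element of $X$ as long as it is above $y$. For each $y\in Y^-$ in turn, remove the smallest element of $X$ as long as it is below $y$. Each removed red is assigned to the corresponding side.

The invariants of Lemma~\ref{lem:invar} still hold, so what remains of $X$ is exactly $S$, in sorted order. MergeSort costs at most $\alpha|X|\log|X|\le t$. Each comparison in the two scans either removes a red or finishes a blue, so the scans cost at most $w$. The whole call costs at most $2w+2t$.

\subsection{Proof of Theorem~\ref{thm:bi}}

For a call on $W$, let $Z_W$ be the increase of $t$ during the steps that begin with $|X|\ge2s$. These steps have type 1 or 2. By Lemma~\ref{lem:steps}, Lemma~\ref{lem:tail} applies to $Z_W$ with $K=192w$. Jensen's inequality then gives
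\begin{equation}\label{eq:mgf}
\E\,e^{Z_W/(2304N)}\le2^{w/N}.
\end{equation}

Whenever $|X|<2s$, we have $|X|\log|X|\le3(s-1)\log N$. Indeed, both sides vanish for $s=1$, and $2s-1\le3(s-1)$ for $s\ge2$. If the last step begins with $|X|<2s$, the loop condition thus shows that the final counter is at most $3\alpha(s-1)\log N+w$. Otherwise the final counter equals $Z_W$, since $X$ only shrinks.

A red stripe that is sorted as a one-colored subinstance costs at most $\alpha s\log s\le2\alpha(s-1)\log N$. Every stripe is isolated or sorted in this way exactly once. So the total cost is at most
\[
6\Ham(\I)\log N+\sum_W\bigl(4|W|+2Z_W\bigr).
\]

The recursion tree depends only on the pivots $z$. With probability at least $1/2$, a pivot leaves at most three quarters of its subinstance on each side. By a Chernoff bound for each element and a union bound, the tree has at most $D=O(\log N)$ levels with probability at least $1-1/(2N)$.

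Condition on pivots for which this holds. Then $\sum_W|W|\le DN$, and the variables $Z_W$ are independent. By \eqref{eq:mgf} and Markov's inequality,
\[
\Pr\Bigl[\sum_WZ_W>2304N\,(D+\ln2N)\Bigr]\le\frac{2^De^{-D}}{2N}\le\frac1{2N}.
\]
As $\Ham(\I)\ge N-1$, the cost is $O(\Ham(\I)\log N)$ with probability at least $1-1/N$.

For optimality, take $n=m$ and a uniformly random alternating order that starts with a red. Its cheapest proof costs $N-1$. There are $(n!)^2$ such orders, so with probability at least $1/2$ any Las Vegas algorithm makes at least $2\log(n!)-1=\Omega(N\log N)$ comparisons. Each of them costs at least $1$. \qed

\appendix

\section{InversionSort is not $O(1)$-Instance Optimal}\label{app:inv}

We prove Theorem~\ref{thm:limits}(a). InversionSort \cite{gj} maintains an alternating chain of pivots $u_0\prec u_1\prec\cdots$. Here $u_0$ is an artificial smallest red, and initially $u_1$ is an artificial largest blue. The bucket $X_0$ holds the reds below $u_1$, and the bucket $X_1$ contains all blues below $u_1$.

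We need only the behavior of the algorithm on these two buckets. It compares uniformly random pairs from $X_0\times X_1$. When it finds a blue $y$ below a red $x$, it inserts $y$ and $x$ after $u_0$ and compares all of $X_0$ with $y$. If the search stays unsuccessful for too long, it compares all of $X_0$ with all of $X_1$.

Let $\I$ consist of a red stripe $S$ of size $\kappa^2$, followed by singleton stripes $b_1,r_1,\dots,b_\kappa,r_\kappa$. Then $N=\kappa^2+2\kappa$ and $H=O(N)$. There are $\binom j2$ inversions between $S$ and $b_j$, and only $\kappa^2$ pairs avoid $S$. So
\[
\Phi\le\kappa^2\sum_{j\ge1}\frac1{1+\binom j2}+\kappa^2=O(N).
\]
By Theorem~\ref{thm:value}, $\OPT(\I)=O(N)$.

Regard the artificial blue as $b_{\kappa+1}$. When $u_1=b_j$, a successful random comparison is uniform among the $\binom j2$ pairs $(b_i,r_l)$ with $i\le l<j$. The new first blue pivot is therefore $b_i$ with probability $(j-i)/\binom j2\le2/j$. Hence
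\[
\E\ln\frac ji\le\frac2j\ln\frac{j^j}{j!}\le2 .
\]
Until an exhaustive comparison of $X_0$ and $X_1$ takes place, the index of $u_1$ follows this Markov chain. The chain starts at $\kappa+1$ and is absorbed at $1$.

Let $\ell=\lfloor(\ln\kappa)/8\rfloor$. By Markov's inequality, with probability at least $1/2$ the chain is still at least $\sqrt\kappa$ after $\ell$ transitions. In this event, one of two things happens. Either $S$ is compared with $\ell$ different pivots, or an exhaustive comparison takes place and costs at least $|S|(\sqrt\kappa-1)$. Both cost $\Omega(N\log N)$. \qed

\section{The Tail Bound is Tight}\label{app:tail}

We prove Theorem~\ref{thm:limits}(b). Let $n=m=\kappa^2$, so that the assumption on $\lambda$ gives $\lambda\le\kappa/8$. Consider the instances whose four stripes are, in order, $n-1$ reds, $\kappa$ special blues, one special red, and $n-\kappa$ blues. They have $H=O(n)$ and $\Phi=O(n\kappa+n^2/\kappa)$. By Theorem~\ref{thm:value}, $\OPT=O(n\kappa)$. Choose one of these instances uniformly at random.

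Fix the coins of the algorithm, and consider its run on the instance in which all reds precede all blues. Every pair is essential there, so this run compares all $n^2$ pairs. Let $F$ be the set of the first $\lambda n\kappa<n^2$ distinct pairs that it compares.

At least half of the reds occur in at most $2\lambda\kappa$ pairs of $F$. If the special red is one of them, then the special blues avoid all its partners in $F$ with probability at least
\[
\prod_{i=0}^{\kappa-1}\Bigl(1-\frac{2\lambda\kappa}{n-i}\Bigr)\ge\Bigl(1-\frac{4\lambda}\kappa\Bigr)^{\kappa}\ge2^{-8\lambda}.
\]
Here we used $n-i\ge n/2$, and $1-x\ge4^{-x}$ for $0\le x\le1/2$.

In that event every pair of $F$ is answered ``red first''. The algorithm then follows the same run on the random instance, and makes more than $\lambda n\kappa$ comparisons. The event has probability at least $2^{-8\lambda-1}\ge2^{-9\lambda}$. By averaging, the same bound holds over the coins alone for some fixed instance. \qed

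\end{document}
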